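# Closed-form propagator and sharp decay of the Weyl quantum walk in 3+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the path-sum of the Weyl quantum walk in 3+1 dimensions, previously expressed by nested sums over classes of binary strings. Each entry of the propagator consists of two terms, each a product of three Krawtchouk polynomials. The formula is a case of a general one, valid for two-state alternate walks in every dimension and with arbitrary coins. It yields the exact return amplitude of the Weyl walk and a single-sum solution of the massive Dirac walk. We then determine the exact order of the largest transition amplitude for every alternate walk on $\mathbb Z^d$ whose coins have no zero entry. This order is $t^{-d/3+\nu/6}$, where the integer $\nu$ is fixed by resonances among the coin angles. For the Weyl walk it is $t^{-1}$.

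## 1. Introduction

A quantum walk (QW) is a local unitary evolution, in discrete time, of a particle with an internal degree of freedom. Its propagator is a finite sum over lattice paths, so QWs offer a setting in which Feynman's prescription can be carried out exactly. On the line, the sum reduces to Jacobi or Krawtchouk polynomials [1–3].

Higher-dimensional QWs arise as lattice models of relativistic particles [4,5]. D'Ariano and Perinotti derived the Weyl and Dirac QWs from homogeneity and isotropy requirements [5]. D'Ariano, Mosco, Perinotti and Tosini then computed the Weyl path-sum in 2+1 dimensions, as a sum of hypergeometric functions [6], and in 3+1 dimensions [7]. The latter solution is a double sum whose summand contains three further alternating sums. To our knowledge it is still the most explicit one available.

The Weyl QW belongs to the family of alternate walks [8,9]. For this family the limit distribution has been computed in two dimensions [10], but a limit distribution does not control individual amplitudes. Sharp uniform bounds on amplitudes are known on the line, where the rate is $t^{-1/3}$ [11,12], and the peak of the Hadamard walk has recently been described precisely [13]. We know of no corresponding result for the 3+1-dimensional Weyl QW, or for alternate walks in general.

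Here we remove all the sums from the solution of Ref. [7], except those implicit in the Krawtchouk polynomials. We extend the solution to all alternate walks and derive from it their sharp decay rate. We rely on the known description of Krawtchouk matrices as symmetric tensor powers; see Feinsilver and Kocik [14]. The new step is to apply it to the whole walk operator, so that each coordinate of the displacement selects one index in a trace. A product of two Krawtchouk polynomials plays a comparable role for domino tilings of the Aztec diamond [15].

Sec. 2 contains the general solution, Sec. 3 specializes it to the Weyl and Dirac QWs, and Sec. 4 gives the decay rates. Proofs are collected in the appendices.

## 2. Path-sum approach for alternate quantum walks

### 2.1 Alternate quantum walks

We work on $\ell^2(\mathbb Z^d)\otimes\mathbb C^2$, with coin basis $|0\rangle,|1\rangle$ and translations $T_{\mathbf h}|\mathbf x\rangle=|\mathbf x-\mathbf h\rangle$. The conditional shift along the $j$-th axis is
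$$S_j=T_{\mathbf e_j}\otimes|0\rangle\langle0|+T_{-\mathbf e_j}\otimes|1\rangle\langle1|.$$

**Definition 2.1 (Alternate walk).** The alternate QW with coins $C_1,\dots,C_d\in U(2)$ is
$$W=C_1S_1C_2S_2\cdots C_dS_d .$$
Its propagator is the $2\times2$ matrix $K_t(\mathbf x)=\langle\mathbf x|W^t|\mathbf 0\rangle$.

A state evolves as $\psi_{\mathbf x}(t)=\sum_{\mathbf x'}K_t(\mathbf x-\mathbf x')\psi_{\mathbf x'}(0)$, and $K_t$ is the path-sum
$$K_t(\mathbf x)=\sum_{\mathbf y_1+\dots+\mathbf y_t=\mathbf x}K_1(\mathbf y_t)\cdots K_1(\mathbf y_1),\qquad \mathbf y_i\in\{\pm1\}^d .$$
It vanishes unless all the numbers
$$a_j=\frac{t+x_j}{2},\qquad j=1,\dots,d,$$
belong to $\{0,\dots,t\}$. We call such a site *reachable*, and we read indices cyclically, with $a_0=a_d$.

The generating function of the propagator is $\sum_{\mathbf x}K_t(\mathbf x)\mathbf z^{\mathbf x}=\hat W(\mathbf z)^t$, where
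$$\hat W(\mathbf z)=C_1\,\mathrm{diag}(z_1^{-1},z_1)\cdots C_d\,\mathrm{diag}(z_d^{-1},z_d).$$
The determinant $\Delta=\det\hat W=\prod_j\det C_j$ does not depend on $\mathbf z$.

### 2.2 The path-sum as a trace

A $2\times2$ matrix $g$ acts on homogeneous polynomials of degree $t$ in two variables $e_0,e_1$ by the substitution $e_\alpha\mapsto g_{0\alpha}e_0+g_{1\alpha}e_1$. In the basis $e_0^{t-b}e_1^b$ this action has the matrix
$$M^t_{ab}(g)=[u^a]\,(g_{00}+g_{10}u)^{t-b}(g_{01}+g_{11}u)^b,\qquad 0\le a,b\le t, \tag{2.1}$$
where $[u^a]$ extracts a coefficient. We set $M^t_{ab}=0$ outside this range. Up to elementary factors, these entries are Krawtchouk polynomials.

Composing substitutions gives $M^t(gg')=M^t(g)M^t(g')$. We write $\chi_t(g)=\operatorname{Tr}M^t(g)$ and $\chi_{-1}=0$.

**Lemma 2.1.** *We have $\chi_t(\hat W(\mathbf z))=\sum_{\mathbf x}G_t(\mathbf x)\mathbf z^{\mathbf x}$, where*
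$$G_t(\mathbf x)=\prod_{j=1}^dM^t_{a_{j-1}a_j}(C_j) \tag{2.2}$$
*at reachable sites and $G_t=0$ elsewhere. For $t\ge1$,*
$$\operatorname{Tr}K_t(\mathbf x)=G_t(\mathbf x)-\Delta\, G_{t-2}(\mathbf x), \tag{2.3}$$
$$K_t(\mathbf x)=\sum_{\mathbf y\in\{\pm1\}^d}G_{t-1}(\mathbf x-\mathbf y)K_1(\mathbf y)-\Delta\, G_{t-2}(\mathbf x)I. \tag{2.4}$$

Eq. (2.4) already solves the walk with a number of terms independent of $t$. Differentiating the trace reduces that number to two, in every dimension.

**Proposition 2.1.** *Let $t\ge1$, let $\mathbf x$ be reachable, and put $\ell_0=t-a_d$, $\ell_1=a_d$. For $\alpha,\alpha'\in\{0,1\}$ and $\delta=\alpha-\alpha'$,*
$$\begin{aligned}
[K_t(\mathbf x)]_{\alpha\alpha'}={}&\frac{\ell_\alpha+|\delta|}{t}\,M^t_{a_d+\delta,\,a_1}(C_1)\prod_{j=2}^dM^t_{a_{j-1}a_j}(C_j)\\
&-\Delta\,\frac{\ell_\alpha}{t}\,M^{t-2}_{a_d+\delta-1,\,a_1-1}(C_1)\prod_{j=2}^dM^{t-2}_{a_{j-1}-1,\,a_j-1}(C_j).
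\end{aligned} \tag{2.5}$$

## 3. Weyl quantum walk in 3+1 dimensions

The Weyl QW is $W=\sum_{\mathbf h\in\{\pm1\}^3}T_{\mathbf h}\otimes A_{\mathbf h}$ on the body-centred cubic (BCC) lattice. Its two versions are labelled by $\eta=\pm i$, or by $\zeta=(1+\eta)/4=\eta\zeta^*$. With the bits $b_j=(1-h_j)/2$, the eight transition matrices listed in Sec. 3 of Ref. [7] are
$$A_{\mathbf h}=\zeta^*\,\eta^{\,b_1+b_2+b_3}(-1)^{b_1b_2+b_2b_3}\big(|0\rangle+(-1)^{b_1}|1\rangle\big)\langle b_3| .$$
The right-hand side equals $\zeta^*F|b_1\rangle\langle b_1|F|b_2\rangle\langle b_2|F|b_3\rangle\langle b_3|$, with $F$ as below. Hence
$$W=\zeta^*\,FS_1\,FS_2\,FS_3,\qquad F=\begin{pmatrix}1&\eta\\1&-\eta\end{pmatrix}. \tag{3.1}$$
This is a form of the known factorization of the Weyl QW into one-dimensional steps (see e.g. [4,16]). Up to a global phase, it is the alternate walk with all coins equal to $F/\sqrt2$.

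Let
$$k^t_a(b)=[u^a]\,(1+u)^{t-b}(1-u)^b$$
be the binary Krawtchouk polynomial, set to zero unless $0\le a,b\le t$.

**Proposition 3.1.** *Let $t\ge1$ and let $\mathbf x$ be reachable. With $\ell_0=t-a_3$, $\ell_1=a_3$ and $\delta=\alpha-\alpha'$, the propagator of the Weyl QW is*
$$\begin{aligned}
[K_t(\mathbf x)]_{\alpha\alpha'}=\frac{(\zeta^*)^t\,\eta^{\,a_1+a_2+a_3}}{t}\Big[&(\ell_\alpha+|\delta|)\,k^t_{a_3+\delta}(a_1)\,k^t_{a_1}(a_2)\,k^t_{a_2}(a_3)\\
&+8\ell_\alpha\,k^{t-2}_{a_3+\delta-1}(a_1-1)\,k^{t-2}_{a_1-1}(a_2-1)\,k^{t-2}_{a_2-1}(a_3-1)\Big].
\end{aligned} \tag{3.2}$$
*Moreover $\Delta=1$ and*
$$G_t(\mathbf x)=(\zeta^*)^t\,\eta^{\,a_1+a_2+a_3}\,k^t_{a_3}(a_1)\,k^t_{a_1}(a_2)\,k^t_{a_2}(a_3). \tag{3.3}$$

The coefficients $c_{ab}$ of Ref. [7] are the coordinates of $(\zeta^*)^{-t}K_t$ in a fixed basis of $2\times2$ matrices, so Eq. (3.2) evaluates them as well. By the recurrence
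$$(a+1)k^t_{a+1}(b)=(t-2b)k^t_a(b)-(t-a+1)k^t_{a-1}(b),$$
one amplitude costs $O(t)$ arithmetic operations. The whole propagator at time $t$ costs $O(1)$ operations per reachable site.

The return amplitude, which vanishes at odd times, turns out to be governed by a classical quantity.

**Corollary 3.1.** *Let $\Pi_r=64^{-r}\binom{2r}{r}^3$ be the probability that the simple random walk on the BCC lattice is at its starting point after $2r$ steps. Then*
$$K_{4r}(\mathbf 0)=\tfrac12(-1)^r\,\Pi_r\,I\quad(r\ge1),\qquad K_{4r+2}(\mathbf 0)=-\tfrac12(-1)^r\,\Pi_r\,I\quad(r\ge0).$$

The Dirac QW of Ref. [5] couples $W$ to its inverse:
$$E=\begin{pmatrix}nW&imI\\ imI&nW^\dagger\end{pmatrix},\qquad n,m\in\mathbb R,\quad n^2+m^2=1 .$$
The mass enters its solution through the Jacobi polynomials $P_a^{(0,b)}$, as it does on the line [3].

**Corollary 3.2.** *Let $J^t_a=n^{t-2a}P_a^{(0,t-2a)}(2n^2-1)$ and $J^t_{-1}=0$. With $G_t$ from Eq. (3.3), define*
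$$H_t(\mathbf x)=\sum_{0\le a\le t/2}(J^t_a-J^t_{a-1})\,G_{t-2a}(\mathbf x),\qquad H_{-1}=0 .$$
*For $t\ge1$,*
$$\langle\mathbf x|E^t|\mathbf 0\rangle=\sum_{\mathbf y\in\{\pm1\}^3\cup\{\mathbf 0\}}H_{t-1}(\mathbf x-\mathbf y)\,\langle\mathbf y|E|\mathbf 0\rangle-H_{t-2}(\mathbf x)\,I_4 .$$

## 4. Decay of the propagator

We return to a general alternate walk and assume that no coin has a zero entry. Define the coin angles $\beta_j\in(0,\pi)$ by $\cos(\beta_j/2)=|(C_j)_{00}|$. We write $X\lesssim Y$ when $X$ is at most a constant times $Y$, with the constant independent of time and site, and $X\asymp Y$ when both inequalities hold.

For $\beta\in(0,\pi)$ put $c=\cos(\beta/2)$, $s=\sin(\beta/2)$, and
$$R_\beta=\begin{pmatrix}c&-s\\ s&c\end{pmatrix},\qquad D^t_{ab}(\beta)=\binom tb^{1/2}\binom ta^{-1/2}M^t_{ab}(R_\beta).$$
This is Wigner's rotation matrix of spin $t/2$. It is orthogonal and satisfies $|D^t_{ab}|=|D^t_{ba}|$.

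Each coin has the form $C_j=\Lambda_jR_{\beta_j}\Lambda_j'$, with $\Lambda_j,\Lambda'_j$ diagonal and unitary. The binomial factors cancel around the cycle in Eq. (2.2), so
$$|G_t(\mathbf x)|=\prod_{j=1}^d|D^t_{a_{j-1}a_j}(\beta_j)|. \tag{4.1}$$

To an index $a$ we attach the angle $\arccos(1-2a/t)\in[0,\pi]$, and we call the angles $0$ and $\pi$ *poles*. The size of a factor in Eq. (4.1) depends on
$$Q(\theta,\theta',\beta)=\sin^2\!\beta\,\sin^2\!\theta-(\cos\theta'-\cos\beta\cos\theta)^2,$$
which is symmetric in its three arguments. It is nonnegative exactly when $\theta,\theta',\beta$ are the sides of a spherical triangle, possibly degenerate. It vanishes exactly when $\cos\theta'=\cos(\theta\pm\beta)$ for one of the signs. If $\theta$ is a pole and $Q\ge0$, then $Q=0$ and $\theta'$ is not a pole.

For $Q\ge0$ define
$$\kappa=\begin{cases}1/2,&Q>0,\\ 1/3,&Q=0\text{ and neither of }\theta,\theta'\text{ is a pole},\\ 1/4,&Q=0\text{ and one of }\theta,\theta'\text{ is a pole}.\end{cases}$$

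These three regimes are classical (see e.g. [17]), and the uniform bound of order $t^{-1/4}$ is due to Haagerup and Schlichtkrull [18]. We need them in the following form, which we prove in full.

**Lemma 4.1.** *Fix $\beta\in(0,\pi)$ and $\theta,\theta'\in[0,\pi]$.*

*(a) There is a neighbourhood of $(\theta,\theta')$ such that, whenever the pair of angles attached to $(a,b)$ lies in it, $|D^t_{ab}|\lesssim t^{-\kappa}$ if $Q\ge0$, and $|D^t_{ab}|$ is exponentially small in $t$ if $Q<0$.*

*(b) Let $Q\ge0$. Let $a=t\sin^2(\theta/2)+O(1)$ and $b=t\sin^2(\theta'/2)+O(1)$, with no error term at a pole. For large $t$,*
$$|D^t_{ab}|\gtrsim t^{-\kappa}\ \text{ if }Q=0,\qquad \max\{|D^t_{ab}|,|D^t_{a+1,b}|\}\gtrsim t^{-1/2}\ \text{ if }Q>0 .$$

*(c) Suppose in (b) that $\kappa=1/3$, and let $\omega\in\mathbb R$ satisfy $\cos\omega=\cos\theta$ and $\cos(\omega-\beta)=\cos\theta'$. Then*
$$\lim_{t\to\infty}\frac{M^{t+2}_{a+1,b+1}(R_\beta)}{M^t_{ab}(R_\beta)}=\frac{\sin(\omega-\beta)}{\sin\omega}.$$

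Neighbouring factors in Eq. (4.1) share an index, so they cannot be maximized separately. The next definition accounts for this.

**Definition 4.1 (Resonance index).** A *profile* is a vector $\boldsymbol\theta\in[0,\pi]^d$, with $\theta_0=\theta_d$. It is *admissible* if $Q_j=Q(\theta_{j-1},\theta_j,\beta_j)\ge0$ for all $j$. Let $N_{\rm pol}$ be the number of $j\in\{1,\dots,d\}$ for which $\theta_j$ is a pole, and $N_{\rm int}$ the number for which $Q_j>0$. The *resonance index* of the walk is
$$\nu=\max_{\boldsymbol\theta\text{ admissible}}(N_{\rm pol}-N_{\rm int}).$$

Admissible profiles always exist. Indeed, set
$$\omega_j=\tfrac12(\beta_1+\dots+\beta_d)-(\beta_1+\dots+\beta_j),\qquad \theta_j=\arccos(\cos\omega_j),\qquad 0\le j\le d. \tag{4.2}$$
Then $\omega_d=-\omega_0$, so $\theta_d=\theta_0$, and every $Q_j$ vanishes. In particular $\nu\ge0$.

**Proposition 4.1.** *For every alternate QW on $\mathbb Z^d$ whose coins have no zero entry, and all $t\ge1$,*
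$$\|W^t\|_{\ell^1\to\ell^\infty}=\max_{\mathbf x}\|K_t(\mathbf x)\|\asymp t^{-\gamma},\qquad \gamma=\frac d3-\frac\nu6 .$$

**Corollary 4.1.** *The exponent satisfies $d/4\le\gamma\le d/3$. Moreover:*

1. *$\gamma=d/3$ unless a signed sum of between $1$ and $d$ cyclically consecutive coin angles lies in $\pi\mathbb Z$.*
2. *For $d=2$, $\gamma=1/2$ if $\beta_1=\beta_2$, and $\gamma=2/3$ otherwise.*
3. *For $d=3$, $\gamma=5/6$ if $\beta_1\pm\beta_2\pm\beta_3\in2\pi\mathbb Z$ for some choice of signs, and $\gamma=1$ otherwise.*
4. *If $d\ge2$ and all $\beta_j=\pi/2$, then $\gamma=\frac12\lceil d/2\rceil$.*

*In particular, the Weyl QW in 3+1 dimensions satisfies $\max_{\mathbf x}\|K_t(\mathbf x)\|\asymp t^{-1}$.*

For $d=1$ we recover the known exponent $1/3$. The generic exponent $d/3$ equals that of the discrete Schrödinger equation on $\mathbb Z^d$ [19], although here the evolution is not a tensor product of one-dimensional ones.

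## 5. Conclusions

We have reduced the path-sum of the Weyl QW in 3+1 dimensions to two products of Krawtchouk polynomials. The reduction uses two facts:

1. The determinant of the walk does not depend on the wave-vector, so its powers can be recovered from traces of its symmetric powers.
2. In a symmetric power each shift has distinct eigenvalues, so a lattice site selects a single term of the trace.

Neither fact depends on the dimension or on the coins. The resulting product formula turns the question of uniform decay into an optimization over cycles of spherical triangles.

The decay rate of the massive Dirac QW remains open. The sum in Corollary 3.2 oscillates, and Proposition 4.1 does not apply to it.

## Appendix A. An integral representation of the rotation matrices

Put $p=a/t=\sin^2(\sigma/2)$ and $q=b/t=\sin^2(\sigma'/2)$, so that $\sigma,\sigma'$ are the angles attached to $a,b$. Define
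$$U(\varphi)=c\sqrt{1-p}+s\sqrt p\,e^{i\varphi},\qquad V(\varphi)=-s\sqrt{1-p}+c\sqrt p\,e^{i\varphi}.$$
Applying Cauchy's formula to Eq. (2.1) on the circle $u=\tan(\sigma/2)e^{i\varphi}$ gives
$$D^t_{ab}=\sqrt{\frac{w_b}{w_a}}\int_{-\pi}^{\pi}f(\varphi)\,\frac{d\varphi}{2\pi},\qquad f=\Big(\frac{U}{\sqrt{1-q}}\Big)^{t-b}\Big(\frac V{\sqrt q}\Big)^{b}e^{-ia\varphi}. \tag{A.1}$$
Here $w_a=\binom ta p^a(1-p)^{t-a}$, and $w_b$ is defined likewise with $q$. Factors with exponent zero equal $1$. For $a\in\{0,t\}$ the integrand is constant and Eq. (A.1) is immediate. Stirling's formula gives, uniformly in $a$,
$$w_a\asymp(1+t\sin^2\sigma)^{-1/2}. \tag{A.2}$$

We have $|U|^2+|V|^2=1$ and $q-|V|^2=y(\varphi)/2$, where
$$y(\varphi)=\cos\beta\cos\sigma+\sin\beta\sin\sigma\cos\varphi-\cos\sigma'.$$
The function $y$ has a real zero exactly when $Q(\sigma,\sigma',\beta)\ge0$.

Furthermore $|f|^2=e^{-t\mathcal D}$, where $\mathcal D$ is the relative entropy of the Bernoulli law with parameter $q$ with respect to the one with parameter $|V|^2$. Pinsker's inequality $\mathcal D\ge2(q-|V|^2)^2$ gives
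$$|f(\varphi)|\le e^{-t\,y(\varphi)^2/4}. \tag{A.3}$$
Now $|f|$ is a unimodal function of $|V|^2$, which is affine in $\cos\varphi$. Hence the total variation of $|f|$ on the circle is at most $4$.

Suppose finally that $p,q$ stay in a compact subset of $(0,1)$. Where $y$ is small, $U$ and $V$ are bounded away from zero, and locally $f=e^{t\Psi}$ with
$$\Psi=(1-q)\log\frac U{\sqrt{1-q}}+q\log\frac V{\sqrt q}-ip\varphi .$$
This function is smooth in $\varphi,p,q$. Differentiating,
$$-iUV\,\Psi'=\sqrt p\,e^{i\varphi}\big[(1-q)sV+qcU\big]-pUV=\tfrac14\sin\sigma\,e^{i\varphi}\,y .$$
Thus
$$\Psi'=i\,y\,\rho,\qquad \rho(\varphi)=\frac{\sin\sigma\,e^{i\varphi}}{4UV}. \tag{A.4}$$

## Appendix B. Proofs of the results

**Proof of Lemma 2.1.** The matrix $M^t(\mathrm{diag}(z^{-1},z))$ is diagonal, with entries $z^{2a-t}$. By multiplicativity,
$$\chi_t(\hat W)=\sum_{a_1,\dots,a_d}\ \prod_{j=1}^dM^t_{a_{j-1}a_j}(C_j)\,z_j^{2a_j-t}.$$
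Different tuples $(a_1,\dots,a_d)$ give different monomials, which proves Eq. (2.2).

If $g$ has eigenvalues $\lambda,\mu$, then $\chi_t(g)=\sum_{a=0}^t\lambda^{t-a}\mu^a$. Therefore, for $t\ge1$,
$$\operatorname{Tr}g^t=\chi_t(g)-\det g\;\chi_{t-2}(g),\qquad g^t=\chi_{t-1}(g)\,g-\det g\;\chi_{t-2}(g)\,I. \tag{B.1}$$
This is clear for diagonalizable $g$ and holds in general by continuity. Take $g=\hat W$ and extract the coefficient of $\mathbf z^{\mathbf x}$. ∎

**Proof of Proposition 2.1.** Let $X=|\alpha'\rangle\langle\alpha|$. Put $g=(I+\varepsilon X)\hat W$ in the first identity of Eq. (B.1), and differentiate at $\varepsilon=0$. The left side gives $t[\hat W^t]_{\alpha\alpha'}$, and the derivative of $\det g$ is $(1-|\delta|)\Delta$. Hence
$$t[\hat W^t]_{\alpha\alpha'}=\operatorname{Tr}\big[L^tM^t(\hat W)\big]-\Delta\operatorname{Tr}\big[(L^{t-2}+1-|\delta|)M^{t-2}(\hat W)\big],$$
where $L^t$ is the matrix of the operator $e_{\alpha'}\,\partial/\partial e_\alpha$ in degree $t$. The second trace is absent for $t=1$.

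Row $a$ of $L^t$ has at most one nonzero entry, in column $a+\delta$. This entry is $t-a+|\delta|$ if $\alpha=0$, and $a+|\delta|$ if $\alpha=1$. Expanding as in Lemma 2.1, the coefficient of $\mathbf z^{\mathbf x}$ in the first trace comes only from row $a_d$. It gives the first term of Eq. (2.5).

In degree $t-2$ the same monomial corresponds to the indices $a_j-1$. The relevant entry of $L^{t-2}$ is then $\ell_\alpha-1+|\delta|$. Adding $1-|\delta|$, which is nonzero only when $\delta=0$, gives $\ell_\alpha$. This is the second term. ∎

**Proof of Proposition 3.1.** The preceding two proofs do not use unitarity. We may therefore take $C_1=\zeta^*F$ and $C_2=C_3=F$. From Eq. (2.1),
$$M^t_{ab}(F)=\eta^b\,k^t_a(b),\qquad M^t_{ab}(\zeta^*F)=(\zeta^*)^t\eta^b\,k^t_a(b),$$
which gives Eq. (3.3). Since $(\zeta^*)^2=-\eta/8$ and $\det F=-2\eta$, we get $\Delta=\eta^4=1$.

In the second term of Eq. (2.5) the prefactor is
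$$-(\zeta^*)^{t-2}\eta^{\,a_1+a_2+a_3-3}=8\,(\zeta^*)^t\eta^{\,a_1+a_2+a_3}.$$
Eq. (3.2) follows. ∎

**Proof of Corollary 3.1.** For $t=2l$ and $\mathbf x=\mathbf 0$, all $a_j$ equal $l$. The number $k^{2l}_a(l)=[u^a](1-u^2)^l$ vanishes for odd $a$. When $\delta\ne0$, each product in Eq. (3.2) contains two such factors with consecutive values of $a$, so it vanishes.

The two diagonal entries are equal because $\ell_0=\ell_1$. By Eq. (2.3),
$$K_t(\mathbf 0)=\tfrac12\big(G_t(\mathbf 0)-G_{t-2}(\mathbf 0)\big)I .$$
Finally $G_{2l}(\mathbf 0)=(-1/8)^l\,k^{2l}_l(l)^3$. This is $0$ for odd $l$, and $(-1)^r\Pi_r$ for $l=2r$. ∎

**Proof of Corollary 3.2.** Let $w^{\pm1}$ be the eigenvalues of $\hat W$, so that $\hat W+\hat W^{-1}=(w+w^{-1})I$. The symbol $\hat E$ of the Dirac QW then satisfies $\hat E+\hat E^{-1}=n(w+w^{-1})I_4$. The matrix
$$g=\begin{pmatrix}n&im\\ im&n\end{pmatrix}\mathrm{diag}(w^{-1},w)$$
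satisfies the same quadratic equation. By Eq. (B.1),
$$\hat E^t=\chi_{t-1}(g)\hat E-\chi_{t-2}(g)I_4 .$$

By Eq. (2.1), the coefficient of $w^{2a-t}$ in $\chi_t(g)$ is
$$\sum_l\binom al\binom{t-a}l(-m^2)^l\,n^{t-2l}.$$
This is invariant under $a\mapsto t-a$. For $a\le t/2$ it is the standard expansion of $J^t_a$.

Since $\chi_{t-2a}(\hat W)=\sum_{a'=a}^{t-a}w^{2a'-t}$, telescoping gives
$$\chi_t(g)=\sum_{0\le a\le t/2}(J^t_a-J^t_{a-1})\,\chi_{t-2a}(\hat W).$$
Lemma 2.1 completes the proof. ∎

**Proof of Lemma 4.1.** We use the notation of Appendix A, with $(\sigma,\sigma')$ in a sufficiently small neighbourhood of $(\theta,\theta')$.

*Case $Q<0$.* Here $|y|$ is bounded below and $\sqrt{w_b/w_a}\lesssim t^{1/4}$. Eqs. (A.1) and (A.3) give exponential decay.

*Case $\kappa=1/4$.* By symmetry we may assume that $\theta$ is the pole, so $w_b\asymp t^{-1/2}$. Put $\tau=t\sin^2\sigma$.

The set on which $\cos\varphi$ lies in a given interval of length $\varepsilon$ has measure $O(\sqrt\varepsilon)$. For $\tau\ge1$, divide the range of $\cos\varphi$ into intervals of length $\tau^{-1/2}$ and sum the Gaussian bound (A.3) over them. For $\tau<1$, use $|f|\le1$. In both cases $\int|f|\lesssim(1+\tau)^{-1/4}$. By Eq. (A.2),
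$$|D^t_{ab}|\lesssim t^{-1/4}(1+\tau)^{1/4}(1+\tau)^{-1/4}=t^{-1/4}.$$

For (b), $|D^t_{0b}|^2$ and $|D^t_{tb}|^2$ are binomial distributions in $b$, with parameters $s^2$ and $c^2$ respectively. The condition $Q=0$ says that the relevant parameter is $\sin^2(\theta'/2)$. Thus $b$ is within $O(1)$ of the mean, and $|D^t_{ab}|^2\asymp t^{-1/2}$.

In the two remaining cases there is no pole, so $w_a\asymp w_b$. By Eq. (A.3), only small fixed intervals around the zeros of the limiting function $y$ contribute more than an exponentially small amount.

*Case $\kappa=1/2$.* The function $y$ has two simple zeros $\pm\varphi_*$, with $\varphi_*$ in a compact subset of $(0,\pi)$. Eq. (A.3) gives $\int|f|\lesssim t^{-1/2}$, which proves (a).

At $\varphi_*$ we have $|f|=1$, and $\Psi'=0$ by Eq. (A.4). Eq. (A.3) shows that $\operatorname{Re}\Psi''(\varphi_*)$ is negative and bounded away from zero. Rescale $\varphi-\varphi_*$ by $t^{-1/2}$ and use Eq. (A.3) for dominated convergence. For smooth $\psi$, the contribution of $\varphi_*$ to $\int f\psi$ is then
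$$t^{-1/2}\big(Z_t\,\psi(\varphi_*)+o(1)\big),\qquad Z_t=f(\varphi_*)\sqrt{-2\pi/\Psi''(\varphi_*)},\qquad |Z_t|\asymp1 .$$

Represent $D^t_{a+1,b}$ on the same contour. This multiplies the integrand by $e^{-i\varphi}$, and the prefactor by a quantity of order one. Recall also that $f(-\varphi)=\overline{f(\varphi)}$. Up to factors of order one and errors $o(1)$, the numbers $\sqrt t\,D^t_{ab}$ and $\sqrt t\,D^t_{a+1,b}$ are therefore
$$\operatorname{Re}Z_t\qquad\text{and}\qquad\operatorname{Re}(Z_te^{-i\varphi_*}).$$
As $\sin\varphi_*$ is bounded below, so is the larger of their moduli. This proves (b).

*Case $\kappa=1/3$.* At $(\sigma,\sigma')=(\theta,\theta')$, the function $y$ has a single zero $\varphi_0\in\{0,\pi\}$, of order two. The number $\rho(\varphi_0)$ is real and nonzero. Put $\Phi=\operatorname{Im}\Psi$, so that $\Phi'=y\operatorname{Re}\rho$. At these parameters
$$\Phi'''(\varphi_0)=y''(\varphi_0)\rho(\varphi_0)=:6\lambda\ne0 .$$
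By continuity, $|\Phi'''|\gtrsim1$ on a fixed interval around $\varphi_0$, for all nearby parameters.

Van der Corput's lemma [20] states that if $l\ge2$ and $|\Phi^{(l)}|\ge\mu>0$ on an interval, then on that interval
$$\Big|\int e^{it\Phi}h\Big|\lesssim(t\mu)^{-1/l}\big(\sup|h|+\operatorname{Var}h\big),$$
with a constant depending only on $l$. Taking $l=3$ and $h=|f|$ proves (a).

Under the hypotheses of (b), we have $y(\varphi_0)=O(1/t)$ and $y'(\varphi_0)=0$. Then $\mathcal D=O(t^{-2})$ at $\varphi_0$, so $|f(\varphi_0)|\to1$. By Eq. (A.4), for each fixed $L\ge1$,
$$t\big[\Psi(\varphi_0+t^{-1/3}\xi)-\Psi(\varphi_0)\big]\longrightarrow i\lambda\xi^3\qquad\text{uniformly for }|\xi|\le L .$$

On the rest of the interval, shortened if necessary, and for large $t$,
$$|\Phi''|=|y'\operatorname{Re}\rho+y\operatorname{Re}\rho'|\gtrsim|\varphi-\varphi_0|\ge Lt^{-1/3}.$$
Let $\psi$ be bounded in $C^1$, uniformly in $t$. Van der Corput's lemma with $l=2$ and $h=|f|\psi$ bounds this part of $\int f\psi$ by $O(L^{-1/2}t^{-1/3})$. Letting first $t$ and then $L$ tend to infinity,
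$$\int_{-\pi}^\pi f\psi\,d\varphi=t^{-1/3}f(\varphi_0)\Big(\psi(\varphi_0)\int_{\mathbb R}e^{i\lambda\xi^3}d\xi+o(1)\Big). \tag{B.2}$$
The last integral equals $\sqrt3\,\Gamma(4/3)\,|\lambda|^{-1/3}\ne0$. Taking $\psi=1$ proves (b).

For (c), Eq. (2.1) shows that passing from $M^t_{ab}$ to $M^{t+2}_{a+1,b+1}$ multiplies the integrand by
$$\psi=\frac{(c+su)(cu-s)}u=\frac{2UVe^{-i\varphi}}{\sin\sigma}.$$
Write $\omega\equiv\epsilon\theta\pmod{2\pi}$ with $\epsilon=\pm1$. The hypothesis $\cos(\omega-\beta)=\cos\theta'$ says that $e^{i\varphi_0}=\epsilon$. In the limit,
$$U(\varphi_0)=\cos\frac{\epsilon\theta-\beta}2,\qquad V(\varphi_0)=\sin\frac{\epsilon\theta-\beta}2 .$$
Hence $\psi(\varphi_0)\to\sin(\omega-\beta)/\sin\omega$, and (c) follows from Eq. (B.2). ∎

**Proof of Proposition 4.1.** We call the pair $(\theta_{j-1},\theta_j)$ the $j$-th link of a profile. In an admissible profile no link joins two poles, and every link containing a pole has $Q_j=0$. Thus exactly $2N_{\rm pol}$ links have $\kappa=1/4$, and $N_{\rm int}$ links have $\kappa=1/2$. The others have $\kappa=1/3$, so
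$$\sum_{j=1}^d\kappa_j=\frac d3-\frac{N_{\rm pol}-N_{\rm int}}6\ge\gamma, \tag{B.3}$$
with equality for a maximizing profile.

*Upper bound.* Apply Lemma 4.1(a) to the factors of Eq. (4.1). Each profile has a neighbourhood such that $|G_t(\mathbf x)|\lesssim t^{-\gamma}$ whenever the angles attached to $(a_1,\dots,a_d)$ lie in it. For an admissible profile this follows from Eq. (B.3). For any other profile, one factor is exponentially small and the rest are at most $1$.

Finitely many such neighbourhoods cover $[0,\pi]^d$. Hence $\max|G_t|\lesssim t^{-\gamma}$, and Eq. (2.4) gives the same bound for $K_t$.

*Lower bound for $\nu\ge1$.* A maximizing profile contains a pole. Start from a pole and choose the indices while moving backwards around the cycle:

- At each pole take $a_j=t\sin^2(\theta_j/2)\in\{0,t\}$.
- Elsewhere take $a_j=\lfloor t\sin^2(\theta_j/2)\rfloor$, increased by one when needed, as follows. If $Q_j>0$, then $a_j$ is already fixed, and Lemma 4.1(b) lets us choose between the two values of $a_{j-1}$ so that $|D^t_{a_{j-1}a_j}|\gtrsim t^{-1/2}$.

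Links with $Q_j>0$ contain no pole, so these choices never conflict. Links with $Q_j=0$ obey the lower bound of Lemma 4.1(b) for either choice. The resulting site therefore satisfies $|G_t(\mathbf x)|\gtrsim t^{-\gamma}$.

One of its coordinates is $\pm t$, so $G_{t-2}(\mathbf x)=0$. By Eq. (2.3), $|\operatorname{Tr}K_t(\mathbf x)|\gtrsim t^{-\gamma}$.

*Lower bound for $\nu=0$.* The profile (4.2) has $N_{\rm int}=0$, so it has no pole. Take $a_j=\lfloor t\sin^2(\theta_j/2)\rfloor$. Lemma 4.1(b) gives $|G_t(\mathbf x)|\gtrsim t^{-d/3}$. It remains to exclude cancellation in Eq. (2.3).

For $C=\Lambda R_\beta\Lambda'$, the diagonal factors contribute the same phase to $M^t_{ab}(C)$ and to $\det C\;M^{t-2}_{a-1,b-1}(C)$. We apply Lemma 4.1(c) at time $t-2$ to each link, with $\omega=\omega_{j-1}$, so that $\omega-\beta_j=\omega_j$. This gives
$$\frac{G_t(\mathbf x)}{\Delta\,G_{t-2}(\mathbf x)}\longrightarrow\prod_{j=1}^d\frac{\sin\omega_j}{\sin\omega_{j-1}}=\frac{\sin\omega_d}{\sin\omega_0}=-1 .$$
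Hence $|\operatorname{Tr}K_t(\mathbf x)|=(2+o(1))\,|G_t(\mathbf x)|\gtrsim t^{-d/3}$.

These lower bounds hold for large $t$. They extend to all $t\ge1$ because $W^t\neq0$. ∎

**Proof of Corollary 4.1.** Poles are never adjacent, so $0\le\nu\le d/2$. This gives the range of $\gamma$.

1. If $\nu\ge1$, the poles of a maximizing profile cut the cycle into $N_{\rm pol}>N_{\rm int}$ arcs. On one of these arcs every $Q_j$ vanishes, so that $\theta_j\equiv\pm(\theta_{j-1}\pm\beta_j)\pmod{2\pi}$ along it. The arc begins and ends at a pole, so a signed sum of its coin angles lies in $\pi\mathbb Z$.

2. For $d=2$ there is at most one pole. The symmetry $\theta_j\mapsto\pi-\theta_j$, applied to all $j$, lets us take it to be $0$. The other angle must then equal both $\beta_1$ and $\beta_2$. Thus $\nu=1$ if $\beta_1=\beta_2$, and $\nu=0$ otherwise.

3. For $d=3$ there is again at most one pole, which we take to be $0$. Its two neighbours are equal to the angles of the two adjoining coins. So $\nu=1$ exactly when $Q(\beta_1,\beta_2,\beta_3)=0$, which is the stated condition. Otherwise $\nu=0$.

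4. Here $Q_j=1-\cos^2\theta_{j-1}-\cos^2\theta_j$. For even $d$, the profile $(0,\frac\pi2,\dots,0,\frac\pi2)$ gives $\nu=d/2$, so $\gamma=d/4$.

   For odd $d\ge3$, a profile with $N_{\rm int}=0$ has $\cos^2\theta_j=1/2$ for all $j$, and hence no pole. Any other admissible profile has $N_{\rm pol}-N_{\rm int}\le(d-1)/2-1$. The profile $(0,\frac\pi2,\dots,0,\frac\pi2,\frac\pi2)$ attains this value. Thus $\nu=(d-3)/2$ and $\gamma=(d+1)/4$.

By Eq. (3.1), the Weyl QW has $d=3$ and $\beta_1=\beta_2=\beta_3=\pi/2$, so $\gamma=1$. ∎
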